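\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\tm}[1]{\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Def}{\operatorname{Def}}
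\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\kCat}{k\mbox{-}\mathrm{Cat}}

\begin{document}

\title{On Maurer--Cartan Equations for Pasting Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shrestha and Yetter proved that the obstructions to one-parameter deformations
of a pasting diagram of $k$-linear categories are cocycles in an auxiliary
complex, and conjectured that they are cocycles in Yetter's deformation complex
itself. We prove this over every field and for all Artinian bases, by giving
that complex a Maurer--Cartan equation whose solutions are the deformations. In
characteristic zero we obtain an $L_\infty$-algebra controlling the deformations
up to equivalence. In positive characteristic the quasi-isomorphism type of our
structure determines a hull of the deformation functor, but, as an example
shows, not the functor itself. We also show that the obstruction classes lie in
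a subspace which does not depend on the presentation of the diagram. Functors of
several variables are allowed, so the results apply to monoidal categories.
\end{abstract}

\section{Introduction}

The aim of this paper is to strengthen the main theorem of Shrestha and Yetter
\cite{SY} on deformations of pasting diagrams of $k$-linear categories, functors
and natural transformations. Building on Gerstenhaber \cite{G} and Gerstenhaber
and Schack \cite{GS}, Yetter \cite{Y} attached to such a diagram $D$ a complex
$\fC(D)$ classifying its first order deformations, and showed that obstructions
are cocycles when $D$ involves no compositions. In \cite{SY} a general diagram
is subdivided, and the obstructions to its one-parameter deformations are shown
to be cocycles in a subcomplex of the deformation complex of the subdivision.
The direct statement, for $\fC(D)$ itself, is conjectured in the concluding
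section of that paper. We will deduce it from a stronger fact. The differential
of $\fC(D)$ is the linear part of a formal vector field $Q$ of square zero, whose
zeros over any Artinian base are exactly the deformations of $D$. In
characteristic zero, $Q$ is an $L_\infty$-structure, and gauge equivalence is
equivalence of deformations.

This leaves two questions, and we answer both. First, the obstruction space of
$\fC(D)$ grows when a redundant relation is added to $D$, so one asks for an
intrinsic one. We construct a complex $\fG(D)$, with the same kind of structure,
which depends only on the 2-functor that $D$ presents. Its obstruction space
embeds in that of $\fC(D)$ and contains all the obstruction classes, and in
characteristic zero it too controls the deformations. Second, one asks whether
characteristic zero is needed. We show that the quasi-isomorphism type of
$(\fC(D),Q)$ always determines a hull of the deformation functor, and that over
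each finite prime field it can fail to determine the functor. These results are
collected in Theorem \ref{main}. We allow functors of several variables
throughout. In particular we obtain the deformation theory of monoidal categories
proposed as an open problem in \cite{SY}, in which the composition, the tensor
product of arrows and the associator all vary (Corollary \ref{monoidal}).

The closest earlier results concern diagrams indexed by an ordinary category.
$L_\infty$-structures were constructed for morphisms of algebras by Fr\'egier,
Markl and Yau \cite{FMY}, for presheaves of algebras by Hawkins \cite{H}, and for
prestacks and lax prestacks by Dinh Van, Hermans and Lowen \cite{DL,DHL1,DHL2}.
The only natural transformations in those settings are the coherence
constraints, whereas here the 2-cells and the relations among them are arbitrary.
For monoidal categories, following Shrestha's thesis \cite{S}, Panero and
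Shoikhet \cite{PS} gave a complex classifying first order deformations. Chen
\cite{C} identifies, in characteristic zero, the algebra controlling the formal
moduli problem of a compactly generated $\mathbb E_n$-monoidal stable
$\infty$-category; see also \cite{I}. That is a derived deformation problem,
different from the strict one treated here.

Our tools are borrowed. The description of $L_\infty$-algebras by vector fields
is as in Kontsevich \cite{K}. Braces and natural transformations are treated
through bar constructions as in Getzler and Jones \cite{GJ} and Lyubashenko
\cite{L}. Actions of Hopf operads, including the Boardman--Vogt construction, on
bar complexes were studied by Fresse \cite{F}. What we add is to regard the
\emph{generic} such action as a formal manifold, and to find a Hopf multicategory
for which this manifold reduces to Yetter's complex.

Throughout, $k$ is an arbitrary field, categories are small, gradings are
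cohomological, and all signs, including those in mapping cones and shifts, are
fixed by the Koszul rule. Arrows in a category are composed in diagrammatic
order, and linear operators as functions. The letter $R$ denotes a commutative
Artinian local $k$-algebra with maximal ideal $\fm$ and residue field $k$. A
\emph{small extension} is a surjection $R'\to R$ of such algebras whose kernel
$J$ satisfies $\fm'J=0$.

\section{Maurer--Cartan Structures}

We begin with some standard facts about $L_\infty$-algebras, in a form which
requires no denominators.

Let $V$ be a graded vector space with a homogeneous basis $(v_i)$. Take graded
commuting variables $t_i$ of degree $-|v_i|$, the odd ones having square zero.
For a graded space $M$, let $M[[V]]$ be the graded space of homogeneous formal
sums $\sum_\alpha t^\alpha m_\alpha$ over all monomials. The \emph{generic point}
of $V$ is $x=\sum t_iv_i\in V[[V]]^0$. Series may be multiplied, and a series of
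degree $0$ without constant term may be substituted for a generic point. A series
$Q=\sum Q^iv_i\in V[[V]]^1$ defines a derivation
$\delta=-\sum Q^i\partial_i$ of degree $1$, where
$\partial_i=\partial/\partial t_i$. Even if $V$ is infinite dimensional, each
coefficient in these operations is a finite sum, since a monomial has finitely
many divisors and a vector has finitely many non-zero coordinates.

\begin{definition}
A \emph{Maurer--Cartan structure} on $V$ is a series $Q\in V[[V]]^1$ without
constant term such that $\delta^2=0$, or equivalently $\delta Q=0$. A
\emph{morphism} $(V,Q)\to(V',Q')$ is a series $\phi\in V'[[V]]^0$ without
constant term such that $\delta\phi+Q'(\phi)=0$. We put
\[ \MC_V(R)=\{y\in\fm\otimes V^0 : Q(y)=0\}. \]
\end{definition}

The linear part of $Q$ is $dx$ for a differential $d$ on $V$. The linear part
$\phi_1$ of a morphism is a chain map, and we call $\phi$ a
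\emph{quasi-isomorphism} if $\phi_1$ is one. For $y\in\fm\otimes V^0$ define an
$R$-linear operator on $R\otimes V$ by
$d_yv_i=(-1)^{|v_i|}(\partial_iQ)(y)$. It reduces to $d$ modulo $\fm$.

In characteristic zero these are precisely $L_\infty$-structures on $V[-1]$ and
$L_\infty$-morphisms \cite{K}. In that case $y_0,y_1\in\MC_V(R)$ are
\emph{gauge equivalent} if they are the values at $z=0,1$ of a solution
$y(z)\in\fm[z]\otimes V^0$ of
\begin{equation}\label{gauge}
Q(y(z))=0,\qquad y'(z)=d_{y(z)}\lambda(z)
\end{equation}
for some $\lambda(z)\in\fm[z]\otimes V^{-1}$.

\begin{proposition}\label{obstruction}
Let $R'\to R$ be a small extension, let $y\in\MC_V(R)$, and let
$\tilde y\in\fm'\otimes V^0$ be any lift of $y$. Then $Q(\tilde y)$ is a cocycle
in $J\otimes V^1$. Its class $\ob(y)$ is independent of $\tilde y$, and vanishes
if and only if $y$ lifts to $\MC_V(R')$. Such lifts then form a torsor under the
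cocycles of $J\otimes V^0$. A morphism $\phi$ maps $\MC_V$ to $\MC_{V'}$, and
$\ob(\phi(y))=\phi_1\ob(y)$.
\end{proposition}

\begin{proof}
Evaluating $\delta Q=0$ at $\tilde y$ gives $d_{\tilde y}Q(\tilde y)=0$. Since
$Q(\tilde y)$ has coefficients in $J$ and $\fm'J=0$, this says
$dQ(\tilde y)=0$. For $w\in J\otimes V^0$ we have
$Q(\tilde y+w)=Q(\tilde y)+dw$, which gives the assertions about lifts. Finally,
$Q'(\phi(\tilde y))=\sum Q^i(\tilde y)(\partial_i\phi)(\tilde y)
=\phi_1Q(\tilde y)$.
\end{proof}

We will repeatedly need to discard superfluous variables.

\begin{lemma}\label{eliminate}
Let $Q$ be a Maurer--Cartan structure on $V=V'\oplus U\oplus U'$, and suppose
that the component $d_{U'U}:U\to U'$ of $d$ is bijective. There is a unique
$\xi\in U[[V']]^0$ without constant term such that $Q_{U'}(x',\xi,0)=0$. With
$\phi=(x',\xi,0)$, the series $Q'=Q_{V'}(\phi)$ is a Maurer--Cartan structure on
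$V'$, and $\phi:V'\to V$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
In polynomial order $n$, the equation expresses $d_{U'U}\xi_n$ in terms of the
parts of $\xi$ of lower order, so it has a unique solution. Let $\delta'$ be the
derivation defined by $Q'$, and put $\zeta=\delta'\phi+Q(\phi)$. By construction
its components in $V'$ and $U'$ vanish. The chain rule gives
\[ \sum_i\zeta^i\,(\partial_iQ_{U'})(\phi)
   =\delta'\bigl(Q_{U'}(\phi)\bigr)-(\delta Q_{U'})(\phi)=0. \]
Hence $d_{U'U}$ kills the part of $\zeta$ of lowest order, and so $\zeta=0$.
Substitution of $\phi$ therefore intertwines $\delta$ and $\delta'$, and
$\delta'Q'=(\delta Q_{V'})(\phi)=0$. Finally, $\phi_1$ is injective, and its image
is complementary to the acyclic subcomplex $U\oplus dU$.
\end{proof}

\section{Actions on Bar Constructions}

All of our Maurer--Cartan structures come from a single construction, which we
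describe in this section.

A \emph{cocategory} $C$ consists of a set of objects and graded spaces $C(X,Y)$,
with a coassociative comultiplication
$\Delta:C(X,Z)\to\bigoplus_YC(X,Y)\otimes C(Y,Z)$ and a counit
$\varepsilon:C(X,X)\to k$. Maps of cocategories will be called
\emph{cofunctors}. The \emph{bar construction} $T\cA$ of a $k$-linear category
$\cA$ is the dg cocategory spanned by the tensors $[g_1|\cdots|g_n]$ of $n\geq0$
composable arrows, in degree $-n$, with deconcatenation as $\Delta$ and with
differential
\[ b[g_1|\cdots|g_n]=\sum_{i=1}^{n-1}(-1)^{i-1}[g_1|\cdots|g_ig_{i+1}|\cdots|g_n]. \]
Let $p$ be the projection onto the strings of length one. A cofunctor $\rho$ with
values in $T\cA$, and a coderivation $\zeta$ along $\rho$, are recovered from
their projections by
\begin{equation}\label{cofree}
\rho=\sum_{n\geq0}(p\rho)^{\otimes n}\Delta^{(n)},\qquad
\zeta=\sum_{i,j\geq0}\bigl((p\rho)^{\otimes i}\otimes p\zeta\otimes
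(p\rho)^{\otimes j}\bigr)\Delta^{(i+j+1)},
\end{equation}
where $\Delta^{(n)}$ has $n$ outputs and $\Delta^{(0)}=\varepsilon$. Conversely,
given the map on objects, these formulas define a cofunctor and a coderivation
with prescribed projections whenever the sums converge. The shuffle maps
$T\cA\otimes T\cA'\to T(\cA\otimes\cA')$, whose projections are
$[g]\otimes[\,]\mapsto[g\otimes1]$ and $[\,]\otimes[g]\mapsto[1\otimes g]$, make
$T$ a lax symmetric monoidal functor to dg cocategories.

Multicategories will always be symmetric. A \emph{2-multicategory} $\cP$ is a
multicategory enriched in categories: it has a category $\cP(\ba;c)$ for each
list of objects $\ba=(a_1,\dots,a_r)$, $r\geq0$, and each object $c$. A
2-category is the case in which only $r=1$ occurs. We regard $\kCat$ as a
2-multicategory whose 1-cells are the multilinear functors. Fix a strict map
$D:\cP\to\kCat$, which we call a \emph{2-functor}, and write
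\[ \cA_a=D(a),\qquad T_a=T\cA_a,\qquad T_\ba=T_{a_1}\otimes\cdots\otimes T_{a_r}. \]
Since $T$ is lax symmetric monoidal, the cocategories
$N\cP(\ba;c)=T(k\cP(\ba;c))$ form a multicategory enriched in dg cocategories,
and $D$ induces an action of it by dg cofunctors
\[ \rho_0:N\cP(\ba;c)\otimes T_\ba\longrightarrow T_c. \]

\begin{definition}
A \emph{Hopf multicategory over $\cP$} is a multicategory $\cH$ enriched in dg
cocategories concentrated in degrees $\leq0$, with the same objects as $\cP$,
together with a map $\pi:\cH\to N\cP$ fixing these objects. We write $\partial$
for its differential, and again $\rho_0$ for its action through $\pi$.

We call $\cH$ \emph{cellular} if the following two conditions hold. As a graded
linear multicategory it is freely generated by a collection
$\cE=\bigoplus_{w\geq1}\cE_w$ of graded subspaces of the spaces
$\cH(\ba;c)(u,v)$, each $\cE_w$ being stable under permutations. Moreover
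$\Delta\cE_w\subset\cH_{\leq w}\otimes\cH_{\leq w}$, where $\cH_{\leq w}$ is
spanned by the composites of generators whose \emph{weights} add up to at most
$w$, elements of $\cE_w$ having weight $w$.
\end{definition}

Let $\cO$ be either an algebra $k[[V']]$ with a derivation $\delta$ as in Section
2, not yet assumed to have square zero, or an Artinian algebra $R$ with
$\delta=0$. An \emph{action} of $\cH$ over $\cO$ consists of coderivations $m_a$
of $T_a$ of degree $1$, and of cofunctors
$\rho:\cH(\ba;c)\otimes T_\ba\to T_c$ compatible with identities, permutations
and composition. These have coefficients in $\cO$, and must reduce to $b$ and
$\rho_0$ modulo its maximal ideal. Write $\rho(h)=\rho(h\otimes-)$, and let $m$
act on $T_\ba$ by the Leibniz rule. The action is \emph{flat} if
\begin{equation}\label{flat}
\delta m+m^2=0,\qquad \delta\rho(h)+[m,\rho(h)]=\rho(\partial h)\quad(h\in\cH).
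\end{equation}

For cellular $\cH$, let $V(\cH)^n$ be the space of families $y=(y_a,y(e))$ of the
following kind. Each $y_a$ is a map $T_a(X,Y)\to pT_a(X,Y)$ of degree $n+1$, given
for all $X,Y$. For a generator $e$ in $\cH(\ba;c)(u,v)$, the map
$y(e):T_\ba(X,Y)\to pT_c(uX,vY)$ has degree $n+|e|$, and it depends linearly and
equivariantly on $e$. Here $u$ and $v$ act on objects through $D\pi$.

\begin{lemma}\label{actions}
For cellular $\cH$, the formulas $pm_a=pb+y_a$ and $p\rho(e)=p\rho_0(e)+y(e)$ give
a bijection between the actions over $\cO$ and the elements $y$ of total degree
$0$ of $V(\cH)$ with coefficients in the maximal ideal of $\cO$.
\end{lemma}

\begin{proof}
The $m_a$ are given by \eqref{cofree}. Suppose that $\rho$ has been constructed on
the submulticategory $\cH^{<w}$ generated by the $\cE_{w'}$ with $w'<w$, which is
closed under $\Delta$. Then $p\rho$ is prescribed on the subcocategories
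$\cH_{\leq w}\subset\cH^{<w}\oplus\cE_w$, and \eqref{cofree} defines $\rho$ on
them. To see that the sum converges, apply it to an element of degree $-l$. All
tensor factors of its coproducts have degree $\leq0$, and $p\rho_0$ vanishes
outside degree $-1$. Hence the $n$th term has order at least $n-l$ in the maximal
ideal. By uniqueness the new $\rho$ agrees with the old one where both are
defined. Extend it from the generators to $\cH^{<w+1}$ by freeness. The extension
consists of cofunctors, because composition in $\cH$ is given by cofunctors.
Every step was forced, which proves uniqueness.
\end{proof}

Applying the lemma to the generic point of $V=V(\cH)$, we define
$Q\in V[[V]]^1$ by
\begin{equation}\label{Q}
Q_a=pm_a^2,\qquad Q(e)=p\bigl([m,\rho(e)]-\rho(\partial e)\bigr).
\end{equation}
It has no constant term, since $(b,\rho_0)$ is flat.

\begin{proposition}\label{universal}
The action corresponding to $y$ is flat if and only if $\delta y+Q(y)=0$. The
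series $Q$ is a Maurer--Cartan structure on $V(\cH)$. Restriction of actions along
a map $\cH\to\cH'$ of cellular Hopf multicategories over $\cP$ is a morphism
$V(\cH')\to V(\cH)$.
\end{proposition}

\begin{proof}
The equation $\delta y+Q(y)=0$ is the projection of \eqref{flat}, with $h$ a
generator. Suppose that it holds. Then $\delta m+m^2$ is a coderivation with zero
projection, so it vanishes. Put $\nabla=\delta+[m,-]$ and
$\zeta(h)=\nabla\rho(h)-\rho(\partial h)$. As a function of $h$, the expression
$\zeta$ is a derivation along $\rho$ for composition. As a map
$\cH(\ba;c)\otimes T_\ba\to T_c$ it equals
\[ \delta\rho+m\rho-\rho(\partial\otimes1+1\otimes m), \]
a sum of coderivations along $\rho$. If $\zeta$ vanishes on the generators of
weight less than $w$, the first property shows that it vanishes on $\cH^{<w}$.
Then $p\zeta$ vanishes on $\cH_{\leq w}$, and by \eqref{cofree} so does $\zeta$.
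By induction the action is flat.

In particular the generic action is flat for the derivation $\delta$ defined by
$Q$. Therefore
\[ \delta^2m=-\delta(m^2)=-(\delta m)m+m(\delta m)=m^3-m^3=0. \]
Also $\nabla^2=\delta^2+[\delta m+m^2,-]=\delta^2$, so that
$\delta^2\rho(e)=\rho(\partial^2e)=0$. Applying $p$ gives $\delta^2x=0$.

Finally, the generic action of $\cH'$ restricts to a flat action of $\cH$ over
$k[[V(\cH')]]$. The corresponding series $\phi$ satisfies $\delta\phi+Q(\phi)=0$.
\end{proof}

We record the linear part of $Q$. Let $m_1$ and $\rho_1$ be the linear parts of
the generic action. Then $\rho_1$ is both a derivation and a coderivation along
$\rho_0$. The linear part of $Q_a$ is $p[b,m_1]$, the Hochschild coboundary, and
that of $Q(e)$ is
\begin{equation}\label{linear}
pb\,(p\rho_0\otimes p\rho_1+p\rho_1\otimes p\rho_0)\Delta(e\otimes-)
-(-1)^{|e|}p\rho_1(e)b-p\rho_1(\partial e)+p[m_1,\rho_0(e)].
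\end{equation}

\section{The Deformation Equation of a Pasting Diagram}

We now choose $\cH$ so as to recover Yetter's complex.

\begin{definition}
A \emph{computad} $G$ has a set of 0-cells and a set of 1-cells $f:\ba\to c$. The
arrows of the free multicategory on these are called \emph{words}. It also has a
set of 2-cells $\sigma:u\Rightarrow v$ between parallel words. \emph{Terms} are
the formal expressions built from 2-cells and identities $1_u$ by whiskering with
words (including permutation of inputs) and by vertical composition
$E_1\bullet E_2$. Finally, $G$ has a set of 3-cells $\gamma$, each with a pair of
parallel terms $\gamma^-,\gamma^+$ as source and target.

Let $\cP_G$ be the 2-multicategory with these generators and the relations
$\gamma^-=\gamma^+$. A \emph{pasting diagram} of shape $G$ is a 2-functor
$D:\cP_G\to\kCat$. A \emph{deformation} of $D$ over $R$ is a 2-functor $\hat D$
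from $\cP_G$ to $R$-linear categories which reduces to $D$ modulo $\fm$, where
$\hat D(a)$ has the objects of $\cA_a$ and the hom-modules $R\otimes\cA_a(X,Y)$.
\end{definition}

When $G$ is finite and all 1-cells have one input, these are the pasting diagrams
of \cite{Y}, with an order of composition chosen for the two sides of each
3-cell. As pointed out in \cite{SY}, that choice already enters into Yetter's
complex. Our results hold for every choice.

Let $\cH_G$ be the free graded linear multicategory on the following generators.
The objects of its cocategories are the words.
\begin{itemize}
\item Each 1-cell $f$ is a generator of degree $0$, with $\Delta f=f\otimes f$,
$\varepsilon f=1$ and $\partial f=0$.
\item Each 2-cell $E:u\Rightarrow v$ gives a generator $\tm E$ of degree $-1$,
with $\Delta\tm E=u\otimes\tm E+\tm E\otimes v$ and $\partial\tm E=0$. So does
each \emph{auxiliary term}, by which we mean a subterm of some $\gamma^\pm$ of the
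form $E_1\bullet E_2$ or $1_u$. If $E$ is obtained by whiskering $E'$, we let
$\tm E$ be the corresponding composite of $\tm{E'}$ with words. It satisfies the
same two formulas.
\item Each auxiliary term $E:u\Rightarrow v$ gives a generator $\eta_E$ of degree
$-2$, with
\[ \Delta\eta_E=u\otimes\eta_E+\tm{E_1}\otimes\tm{E_2}+\eta_E\otimes v,\qquad
   \partial\eta_E=\tm E. \]
When $E=1_u$ we take $E_1=E_2=E$.
\item Each 3-cell $\gamma$ between terms $u\Rightarrow v$ is a generator of degree
$-2$, with $\Delta\gamma=u\otimes\gamma+\gamma\otimes v$ and
$\partial\gamma=\tm{\gamma^-}-\tm{\gamma^+}$.
\end{itemize}
Extend $\Delta$ and $\varepsilon$ multiplicatively and $\partial$ as a derivation.
The axioms of a dg cocategory hold on the generators, hence everywhere. Denoting
the value of a term in $\cP_G$ by the same letter, define
$\pi:\cH_G\to N\cP_G$ by
\[ f\mapsto[\,]_f,\qquad \tm E\mapsto[E],\qquad \eta_E\mapsto[E_1|E_2],\qquad
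   \gamma\mapsto0. \]
This commutes with $\Delta$ and $\partial$, the latter because $\gamma^-=\gamma^+$
in $\cP_G$. Assign weights successively in degrees $0,-1,-2$, so that
\begin{equation}\label{weights}
\mbox{every monomial other than $e$ in $\partial e$, or in a factor of $\Delta e$,
has smaller weight than $e$.}
\end{equation}
Then $\cH_G$ is cellular.

For parallel words $u,v:\ba\to c$, let $C^n(u,v)$ be the space of families of maps
from the part of $T_\ba(X,Y)$ of degree $-n$ to $\cA_c(uX,vY)$. For words with one
input these are the Hochschild cochains of \cite{Y}. Put
$C^n(\cA_a)=C^n(1_a,1_a)$. Then $V(\cH_G)=\fC(D)\oplus U\oplus U'$, where $U$ and
$U'$ are the products of the factors indexed by the auxiliary $\tm E$ and by the
$\eta_E$, and
\[ \fC^n(D)=\prod_aC^{n+2}(\cA_a)\times\prod_fC^{n+1}(f,f)\times
   \prod_{\sigma}C^n(u_\sigma,v_\sigma)\times
   \prod_\gamma C^{n-1}(u_\gamma,v_\gamma). \]
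This is Yetter's graded space, renumbered so that the degrees $-1$ and $0$ of
\cite{Y,SY} become $0$ and $1$.

\begin{proposition}\label{yetter}
The decomposition above satisfies the hypothesis of Lemma \ref{eliminate}. Hence
$\fC(D)$ has a Maurer--Cartan structure $Q$ and a quasi-isomorphism
$\fC(D)\to V(\cH_G)$. When all 1-cells have one input, the linear part of $Q$ is
Yetter's differential.
\end{proposition}

\begin{proof}
Put $\mu_a=pm_{1,a}$, $\varphi_u=p\rho_1(u)$, $\psi_E=p\rho_1\tm E$ and
$\chi_\gamma=p\rho_1(\gamma)$. The operator $\rho_0\tm E$ inserts a component of
the natural transformation $E$ into a string in all possible places. Likewise
$\rho_0(\eta_E)$ inserts components of $E_1$ and $E_2$, in this order. Precomposing
a cochain with these operators therefore gives the braces $(-)\{E\}$ and
$(-)\{E_1,E_2\}$. We write $\cup$ for composing the values of a cochain with a
natural transformation. Note that $p\rho_0$ vanishes on elements of $\cH_G$ of
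degree $-2$. When the $U'$-coordinates are zero, \eqref{linear} at $\eta_E$ thus
reads
\begin{equation}\label{eta}
\psi_{E_1}\cup E_2+E_1\cup\psi_{E_2}+\mu\{E_1,E_2\}-\psi_E.
\end{equation}
If $E=E_1\bullet E_2$, the $U$-coordinates in this expression are $-\psi_E$ and
coordinates of proper subterms of $E$. If $E=1_u$, they are
$\psi_E+\psi_E-\psi_E=\psi_E$. Thus $d_{U'U}$ is triangular with respect to the
size of terms, with diagonal entries $\pm1$, and so it is bijective.

Now let all 1-cells have one input. On the image of $\fC(D)$ the expression
\eqref{eta} vanishes. Together with the Leibniz rule for $\rho_1$ this gives
\begin{align*}
\varphi_{v(u)}&=v_*\varphi_u+u^*\varphi_v,&
\psi_{E_1\bullet E_2}&=\psi_{E_1}\cup E_2+E_1\cup\psi_{E_2}+\mu\{E_1,E_2\},\\
\psi_{E_u}&=u^*\psi_E,&
\psi_{v(E)}&=v_*\psi_E+\varphi_v\{E\}.
\end{align*}
Here $v_*$ applies the functor $v$ to the values of a cochain, and $u^*$ applies
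$u$ to its arguments. There is no second term in $\psi_{E_u}$, because
$p\rho_0\tm E$ is supported on empty strings and $\varepsilon\rho_1=0$. We also get
$\psi_{1_u}=-\mu\{1_u,1_u\}$, the first order deformation of the identity arrows,
which vanishes on normalized cochains. These are the maps by which \cite{Y}
assigns cochains to composites; see \cite[Section 2]{SY}. Writing $d_H$ for the
Hochschild coboundary, we find from \eqref{linear} that the linear part of $Q$ has
the components
\begin{gather*}
d_H\mu_a,\qquad d_H\varphi_f+f^*\mu_c-f_*\mu_a,\\
d_H\psi_\sigma+\mu_c\{\sigma\}+\varphi_u\cup\sigma-\sigma\cup\varphi_v,\qquad
d_H\chi_\gamma+\psi_{\gamma^+}-\psi_{\gamma^-},
\end{gather*}
with Koszul signs understood. This is the iterated mapping cone of \cite{Y}, whose
matrices are displayed in \cite[Section 3]{SY}.
\end{proof}

\begin{proposition}\label{solutions}
The set $\MC_{\fC(D)}(R)$ is the set of deformations of $D$ over $R$.
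\end{proposition}

\begin{proof}
An element $y\in\fm\otimes\fC^0(D)$ gives a bilinear composition $\star$ on each
$R\otimes\cA_a$, an action $\hat f$ of each 1-cell on arrows in each variable
separately, and arrows $\hat\sigma_X$ for each 2-cell. These reduce to the data of
$D$, and are otherwise arbitrary. In the corresponding action of $\cH_G$ we have
$\rho(\gamma)=0$ for reasons of degree, and $p\rho\tm E$ is a family of arrows
$\hat E$. The equations $Q(\eta_E)=0$ say that $\hat E=\hat E_1\star\hat E_2$. So
$\hat E$ is the result of evaluating the term $E$ in the deformed data, an
identity being evaluated as the unique $\star$-idempotent which lifts it. By
\eqref{Q}, the components of $Q(y)$ are
\begin{equation}\label{defects}
\begin{aligned}
&(g\star g')\star g''-g\star(g'\star g''),&\qquad
&\hat fg\star\hat fg'-\hat f(g\star g'),\\
&\hat\sigma_X\star\hat vg-\hat ug\star\hat\sigma_Y,&
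&\hat\gamma^+-\hat\gamma^-.
\end{aligned}
\end{equation}
If $f$ has several inputs there are also the differences
$\hat f(g,X')\star\hat f(Y,g')-\hat f(X,g')\star\hat f(g,Y')$, for $g:X\to Y$ and
$g':X'\to Y'$ in two distinct variables.

Thus $Q(y)=0$ expresses all the axioms of a deformation except those for identity
arrows, and these follow from the others. Indeed, composing on either side with
the idempotent lifting $1_X$ is an idempotent operator congruent to the identity,
and so is the identity. The functors preserve these idempotents by their
uniqueness.
\end{proof}

Suppose that $y$ is a deformation of order $n$, and extend it to
$k[\epsilon]/(\epsilon^{n+2})$ with top coefficient zero. The coefficient of
$\epsilon^{n+1}$ in \eqref{defects} is then the obstruction cochain of
\cite{Y,SY}. So Proposition \ref{obstruction} already proves the conjecture of
\cite{SY}.

\section{Equivalences and a Note on Positive Characteristic}

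We use the weak equivalences of \cite{Y}, applied cell by cell. An
\emph{equivalence} $\hat D\to\hat D'$ consists of isomorphisms
$\Gamma_a:\hat D(a)\to\hat D'(a)$ and of natural isomorphisms
$\Gamma_c\hat f\Rightarrow\hat f'\Gamma_\ba$, all reducing to identities, which
are compatible with the 2-cells. Write the natural isomorphisms as
$\Gamma_c(\theta_f)$, and their pasted composite along a word $u$ as
$\Gamma_c(\theta_u)$. The conditions are then
\begin{equation}\label{transport}
\Gamma g\star'\Gamma g'=\Gamma(g\star g'),\quad
\hat f'(\Gamma g)=\Gamma(\theta_f^{-1}\star\hat fg\star\theta_f),\quad
\hat\sigma'=\Gamma(\theta_u^{-1}\star\hat\sigma\star\theta_v).
\end{equation}
Given $\hat D$, any linear automorphisms $\Gamma_a$ and families of arrows
$\theta_f$ reducing to identities define a deformation $\hat D'$ by these
formulas. Indeed, by induction the last formula holds for all terms, so the
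3-cells are respected. We call $\hat D'$ the \emph{transport} of $\hat D$ along
$(\Gamma,\theta)$, and write $\Def_D(R)$ for the set of equivalence classes of
deformations.

An element $\lambda\in\fC^{-1}(D)$ consists of linear maps $\lambda_a$ on the
hom-spaces and of families $\lambda_f$ of endomorphisms of the objects $fX$.

\begin{lemma}\label{infinitesimal}
Let $y$ be a deformation over $R$, let $J\subset\fm$ be an ideal with $J^2=0$, and
let $\lambda\in J\otimes\fC^{-1}(D)$. The transport of $y$ along
$1-\lambda=(1-\lambda_a,1-\lambda_f)$ is $y+d_y\lambda$.
\end{lemma}

\begin{proof}
For a variable $\tau$ of degree $1$ we have $Q(y+\tau\lambda)=-\tau\,d_y\lambda$.
In the action given by $y+\tau\lambda$ we have $pm[g]=\tau[\lambda_ag]$ and
$p\rho(u)[\,]=\tau[\lambda_u]$, where $\lambda_u$ is obtained from the $\lambda_f$
by the Leibniz rule. Hence $\theta_u=1-\lambda_u$. By \eqref{cofree},
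\[ \rho(f)[g]=[\hat fg]+\tau[\lambda_f|\hat fg]-\tau[\hat fg|\lambda_f],\qquad
   \rho\tm\sigma[\,]=[\hat\sigma]+\tau[\lambda_u|\hat\sigma]
   -\tau[\hat\sigma|\lambda_v]. \]
Substituting in \eqref{Q}, we find that the components of $d_y\lambda$ are
\begin{gather*}
\lambda_ag\star g'+g\star\lambda_ag'-\lambda_a(g\star g'),\\
\hat f(\lambda_ag)-\lambda_c(\hat fg)+\lambda_f\star\hat fg-\hat fg\star\lambda_f,
\qquad
-\lambda_c(\hat\sigma)+\lambda_u\star\hat\sigma-\hat\sigma\star\lambda_v.
\end{gather*}
These are the changes in $\star$, $\hat f$ and $\hat\sigma$ prescribed by
\eqref{transport}.
\end{proof}

\begin{proposition}\label{charzero}
In characteristic zero, two deformations are equivalent if and only if they are
gauge equivalent in $\fC(D)$.
\end{proposition}

\begin{proof}
We may use coefficients in $k\oplus\fm[z,\epsilon]$, with $\epsilon^2=0$, since
this algebra is a union of Artinian subalgebras. Let $\Theta(z)$ be a polynomial
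path of pairs $(\Gamma,\theta)$, and let $y(z)$ be the transport of $y_0$ along
it. The equivalence $\Theta(z+\epsilon)\Theta(z)^{-1}$ from $y(z)$ to
$y(z+\epsilon)$ has the form $1-\epsilon\lambda(z)$. By Lemma
\ref{infinitesimal}, $y(z)$ satisfies \eqref{gauge}. Any pair $(\Gamma,\theta)$ is
joined to the identity by a straight line, so equivalence implies gauge
equivalence.

Conversely, let $y(z)$ and $\lambda(z)$ satisfy \eqref{gauge}. The condition
$\Theta(z+\epsilon)=(1-\epsilon\lambda(z))\Theta(z)$ is a differential equation
for $\Theta$ whose right side is linear in $\lambda$. Since $\lambda$ has
coefficients in $\fm$, integration modulo successive powers of $\fm$ gives a
unique polynomial solution with $\Theta(0)=1$. For the same reason the equation
$y'=d_y\lambda$ has only one polynomial solution starting at $y(0)$. Hence $y(z)$
is the transport of $y(0)$ along $\Theta(z)$.
\end{proof}

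Two examples show the limits of what $\fC(D)$ can do. For $r\geq0$ let $D_r$ have
one 0-cell, labeled by the one-object category $k$, one loop $f$, labeled by the
identity functor, and one 2-cell $\sigma:f\Rightarrow f^{r+1}$, labeled by $0$.
Every deformation of the category is uniquely isomorphic to $R$, and $\hat f$ is
then the identity. By \eqref{transport},
\[ \Def_{D_r}(R)=\fm\,/\,(s\sim\theta^rs\mbox{ for }\theta\in1+\fm). \]

\begin{example}\label{charp}
Let $Z\subset\fC(D_r)$ be the space of cochains supported on empty strings. It has
coordinates $t_2,t_1,t_0$, of degrees $2,1,0$, for which
\[ pm[\,]=t_2[1],\qquad p\rho(f^i)[\,]=i\,t_1[1],\qquad
   p\rho\tm\sigma[\,]=t_0[1]. \]
Evaluate \eqref{Q} on $Z$. On strings of length one we get commutators with $1$,
which vanish. On longer strings the coordinates do not enter. On the empty string
we get $0$ at the 0-cell, $t_2-t_2$ at $f$, and $\pm r\,t_1t_0$ at $\sigma$. Hence,
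if $r=0$ in $k$, the inclusion $(Z,0)\to(\fC(D_r),Q)$ is a morphism. It is a
quasi-isomorphism, as we see by filtering by the dimension of cells, since the
Hochschild cohomology of $k$ is $k$ in degree $0$.

Now take $k=\mathbb F_\ell$ with $\ell$ prime. Both $\fC(D_0)$ and $\fC(D_\ell)$
receive quasi-isomorphisms from $(Z,0)$. For $R=k[\epsilon]/(\epsilon^{\ell+2})$,
however, $\Def_{D_0}(R)$ is the finite set $\fm$, while $\Def_{D_\ell}(R)$ is a
proper quotient of it, because $\epsilon\sim\epsilon+\epsilon^{\ell+1}$. The two
deformation functors are therefore not isomorphic.
\end{example}

\begin{example}\label{redundant}
Over any field, the computation just made gives $H^1(\fC(D_0))=0$. Adjoin a 3-cell
asserting that $\sigma=\sigma$. Neither the 2-functor nor its deformations change.
But the complex acquires a direct summand $C^{\bullet-1}(f,f)$, and its
obstruction space $H^1$ becomes $k$.
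\end{example}

\section{Removing the Dependence on the Presentation}

Example \ref{redundant} leads us to look for a complex built from the 2-functor
alone. In this section $\cP$ is any 2-multicategory in which no non-trivial
permutation of inputs fixes a 1-cell. This includes every 2-category and every
$\cP_G$. Since $N\cP$ is not cellular in general, we resolve it by the
Boardman--Vogt construction, in the form given by Berger and Moerdijk \cite{BM}.

Let $I$ be the dg coalgebra spanned by group-like elements $\mathsf0,\mathsf1$ and
an element $\iota$ of degree $-1$, with $\partial\iota=\mathsf1-\mathsf0$ and
$\Delta\iota=\mathsf0\otimes\iota+\iota\otimes\mathsf1$. It is a dg bialgebra for
the product $\vee$ with unit $\mathsf0$ given by
$\mathsf1\vee\mathsf1=\mathsf1$ and
$\mathsf1\vee\iota=\iota\vee\mathsf1=\iota\vee\iota=0$.

For a Hopf multicategory $\cH$ over $\cP$, let $W\cH$ be spanned by rooted trees
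whose vertices are labeled multilinearly in $\cH$ and whose inner edges are
labeled multilinearly in $I$, subject to two relations:
\begin{itemize}
\item An edge labeled $\mathsf0$ may be contracted, the labels at its ends being
composed.
\item A vertex labeled by an identity may be erased. If both adjacent edges are
inner, their labels are multiplied by $\vee$. If just one is inner, $\varepsilon$
is applied to its label.
\end{itemize}
Trees are composed by grafting, the new edge being labeled $\mathsf1$. The
cocategories of $W\cH$ have the same objects as those of $\cH$, the source and
target of a tree being the composites of those of its labels. The maps $\Delta$,
$\varepsilon$ and $\partial$ are those of the tensor product of the labels. They
respect the relations, since $\vee$, $\varepsilon$ and composition preserve all
three. Applying $\varepsilon$ to the edges and composing the vertices gives a
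natural map $W\cH\to\cH$.

Choose a complement $\bar\cH$ to the identities in $\cH$, by replacing the
component $\cH(a;a)(1_a,1_a)$ with the kernel of $\varepsilon$ on it. Read the two
relations as reductions. They decrease the number of vertices. Overlapping
reductions lead to the same result, because composition and $\vee$ are associative
and unital and $\varepsilon$ is multiplicative. The normal forms are the trees with
vertices labeled in $\bar\cH$ and edges labeled $\iota$ or $\mathsf1$. Cutting the
edges labeled $\mathsf1$ shows that $W\cH$ is cellular. Its generators are the
normal forms with at least one vertex and all edges labeled $\iota$, and the weight
is the number of vertices.

\begin{definition}
The \emph{intrinsic deformation complex} of a 2-functor $D:\cP\to\kCat$ is
$\fG(D)=V(WN\cP)$, with the Maurer--Cartan structure \eqref{Q}.
\end{definition}

For a pasting diagram, Propositions \ref{universal} and \ref{yetter} give morphisms
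\begin{equation}\label{zigzag}
\fC(D)\longrightarrow V(\cH_G)\longrightarrow V(W\cH_G)\longleftarrow\fG(D).
\end{equation}
To study the last two we use the following remark. The action $\rho_0$ of $W\cH$
kills every tree with an edge labeled $\iota$. Hence, when \eqref{linear} is
evaluated on a generator $e$ of $W\cH$,
\begin{equation}\label{remark}
\parbox{0.82\textwidth}{only those terms of $\Delta e$ contribute in which every
$\iota$ lies in the factor given to $\rho_1$; on the other factor, $\rho_0$ acts
through the composite of the vertex labels.}
\end{equation}

\begin{proposition}\label{free}
The morphism $V(\cH_G)\to V(W\cH_G)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The generators of $W\cH_G$ have a basis of pairs $(h,S)$. Here $h:u\Rightarrow v$
is a non-identity monomial of $\cH_G$, drawn as a tree of generators, and $S$ is
the set of its inner edges which are labeled $\iota$, the others being contracted.
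In this proof we give $(h,S)$ the weight of $h$. In either complex let $F^0$ be
everything. For $w\geq1$ let $F^w$ consist of the cochains which vanish at the
0-cells and on the generators of weight less than $w$. The elements of weight at
most $w$ span dg subcocategories. So for a cochain in $F^w$, the map $\rho_1$
vanishes in weights less than $w$, and also on composites of two or more
generators of total weight $w$. It follows from \eqref{linear} that the $F^w$ are
subcomplexes. They are preserved by our map, which is the identity on $F^0/F^1$.

Consider the differential of $F^w/F^{w+1}$ at a generator $(h,S)$ of weight $w$.
By \eqref{weights} and \eqref{remark}, the only terms of $\Delta h$ which matter
are $u\otimes h$ and $h\otimes v$. So the first two terms of \eqref{linear} give
the Hochschild coboundary of $C^\bullet(u,v)$. In $\partial(h,S)$, differentiating
a vertex lowers the weight, and replacing $\iota$ by $\mathsf1$ gives a composite
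of generators. What remains is the replacement of $\iota$ by $\mathsf0$, that is,
the signed sum of the deletions of one element from $S$.

Thus $F^w/F^{w+1}$ is the product, over the monomials $h$ of weight $w$ up to
permutation of inputs, of shifts of $\Hom(L_h,C^\bullet(u,v))$. Here $L_h$ is the
augmented chain complex of the simplex whose vertices are the inner edges of $h$.
It is contractible unless $h$ is a single generator, when it is $k$. The factors
for single generators make up $F^w/F^{w+1}$ for $V(\cH_G)$, and our map is their
inclusion. It is therefore a quasi-isomorphism on each $F^0/F^w$. Both complexes
are the inverse limits of these towers of surjections, and the result follows.
\end{proof}

For the remaining morphism we need two-sided twisted tensor products. Let $\Lambda$
be a $k$-linear category and $\pi:C\to T\Lambda$ a dg cofunctor. Let
\[ K(C)=\bigoplus_{u,v}\Lambda(-,\pi u)\otimes C(u,v)\otimes\Lambda(\pi v,-) \]
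be the complex of free $\Lambda$-bimodules whose differential is determined as
follows. For every bimodule $M$, placed in degree $-1$, the coboundary on
$\Hom_{\Lambda^e}(K(C),M)=\Hom(C,M)$ is
\begin{equation}\label{twisted}
\psi\longmapsto pb\,(p\pi\otimes\psi+\psi\otimes p\pi)\Delta-(-1)^{|\psi|}\psi\partial,
\end{equation}
where $pb$ stands for the two actions of $\Lambda$ on $M$. We grade $K(C)$
homologically. Then $K(T\Lambda)$ is the bar resolution of $\Lambda$. The formula
for the projection of the shuffle map shows that
$K(C\otimes C')=K(C)\otimes K(C')$.

We call $\cH$ \emph{$r$-exact} if, for all $\ba$ and $c$, the cone of
$K(\cH(\ba;c))\to K(N\cP(\ba;c))$, formed with $\Lambda=k\cP(\ba;c)$, has no
homology in degrees $\leq r$.

\begin{proposition}\label{exact}
If $\cH$ is $r$-exact, then $\fG(D)\to V(W\cH)$ is bijective on $H^j$ for
$j\leq r-2$ and injective on $H^{r-1}$.
\end{proposition}

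\begin{proof}
We show that the homotopy fiber of the map has no cohomology in degrees
$\leq r-1$. Filter both complexes as in the last proof, but now by the number $n$
of vertices. A tree with $n$ vertices contributes only in degrees $\geq n-2$, so
the filtration is finite in each degree and it is enough to treat the graded
pieces. For $n=0$ the map is the identity.

Let $n\geq1$. In $\partial e$, differentiating an edge produces a composite or a
tree with fewer vertices, and an identity label also produces fewer vertices. Such
terms do not contribute to the graded piece. By \eqref{remark}, the formula
\eqref{linear} therefore reduces to \eqref{twisted}. So the graded piece is the
product, over the isomorphism classes of trees $\mathbf t$ with $n$ vertices and
with edges colored by objects of $\cP$, of the $\Aut(\mathbf t)$-invariants in
\begin{equation}\label{piece}
\Hom_{\Lambda^e}\Bigl(\,\bigotimes_{\nu}\bar K(\cH(\nu))\otimes K(T_\ba),\ \cA_c\Bigr),
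\qquad \Lambda=\bigotimes_\nu k\cP(\nu)\otimes\bigotimes_i\cA_{a_i}.
\end{equation}
Here $\nu$ runs over the vertices, and $\ba$ and $c$ are the colors of the leaves
and the root. The category $\cA_c$ is a bimodule through the functor
$\Lambda\to\cA_c$ given by composition and $D$. The bar on $K$ means that we
divide by the free bimodule on the identity, at those vertices which can be
labeled by one. Degree $q$ in \eqref{piece}, counted from $0$, is degree $q+n-2$ in
$V(W\cH)$.

The bimodule divided out is the same for $\cH$ and for $N\cP$. So the cone of
$\bar K(\cH(\nu))\to\bar K(N\cP(\nu))$ is still exact in degrees $\leq r$. Changing
one factor at a time and using the K\"unneth formula, we see that the same is true
for the cone of the map of tensor products in \eqref{piece}. That cone is a
non-negatively graded complex of free bimodules, so it is split exact in those
degrees. Applying $\Hom_{\Lambda^e}(-,\cA_c)$ gives a complex which is exact for
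$q\leq r$.

A non-trivial automorphism of $\mathbf t$ fixes some vertex while permuting its
inputs non-trivially. By our assumption on $\cP$, the group $\Aut(\mathbf t)$
therefore acts freely on the labelings of the vertices by 1-cells. Each term of our
complex is a product indexed by such labelings, namely by the sources of the vertex
labels. Hence it is a coinduced, and so injective, $\Aut(\mathbf t)$-module. The
complex thus splits equivariantly for $q\leq r$, and its invariants are exact there.
This is the range of degrees $\leq r+n-2$, which contains all degrees $\leq r-1$.
\end{proof}

The next lemma is a form of the familiar fact that a presentation provides the
beginning of a free resolution (compare Squier \cite{Sq}).

\begin{lemma}\label{presentation}
The Hopf multicategory $\cH_G$ is $2$-exact over $\cP_G$.
\end{lemma}

\begin{proof}
Write $K\to K'$ for the map in question, with $\Lambda=k\cP_G(\ba;c)$. It is an
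isomorphism in degree $0$, and $H_2(K')=0$. So it suffices to show that it induces
an isomorphism between the cokernels of $K_2\to K_1$ and $K'_2\to K'_1$.
Equivalently, it should induce a bijection on 1-cocycles with values in any
bimodule $M$.

Let $\Lambda\ltimes M$ be the split square-zero extension. The 1-cocycles of $K'$
are the derivations, that is, the functors $\cP_G(\ba;c)\to\Lambda\ltimes M$ lifting
the inclusion in $\Lambda$. A 1-cochain of $K$ assigns to each whiskered generator
$\tm E$ a lift to $\Lambda\ltimes M$ of the arrow it represents. By
\eqref{twisted}, it is a cocycle when the lifts satisfy one relation for each
monomial of degree $-2$. These monomials are of three kinds.

A whiskered $\eta_E$ with $E=E_1\bullet E_2$ says that the lift of $E$ is the
composite of the lifts of $E_1$ and $E_2$. If $E=1_u$ it says that the lift is
idempotent, and hence is an identity. These relations just determine the lifts of
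the auxiliary terms from those of the whiskered 2-cells. A monomial containing two
generators of degree $-1$ gives the interchange law for them; for auxiliary terms
this follows from the law for 2-cells. A whiskered 3-cell gives the whiskered
relation $\gamma^-=\gamma^+$.

The whiskered 2-cells, subject to interchange and to the whiskered relations, are
the usual presentation of the category $\cP_G(\ba;c)$. Indeed, the categories so
presented admit whiskerings satisfying the interchange law, so they form a
2-multicategory, and it has the universal property of $\cP_G$. The two kinds of
cocycles therefore agree.
\end{proof}

We also note that the complex is unchanged when the hom-categories are replaced by
equivalent ones.

\begin{corollary}\label{invariance}
Let $\cP'\to\cP$ be a 2-functor which is bijective on objects and an equivalence on
each hom-category, and let $D'$ be the restriction of $D$ along it. Then
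$\fG(D)\to\fG(D')$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
Each $K(N\cP'(\ba;c))$ is obtained from the bar resolution of $k\cP'(\ba;c)$ by
extension of scalars along an equivalence. It is therefore a resolution of
$k\cP(\ba;c)$, and $N\cP'$ is $r$-exact for every $r$.
\end{proof}

\section{The Deformation Complex Controls All Deformations}

We can now assemble our main theorem. Recall that our $H^0$ and $H^1$ are the
$H^{-1}$ and $H^0$ of \cite{Y,SY}.

\begin{theorem}\label{main}
Let $k$ be a field and let $D$ be a pasting diagram of $k$-linear categories,
multilinear functors and natural transformations, of any shape $G$.
\begin{enumerate}
\item[(a)] The deformations of $D$ over $R$ are the solutions of $Q(y)=0$ in
$\fm\otimes\fC^0(D)$. For every small extension $R'\to R$ and every lift $\tilde y$
of a deformation $y$ as a cochain, the obstruction $Q(\tilde y)$ is a cocycle in
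$J\otimes\fC^1(D)$. Its class vanishes if and only if $y$ extends to $R'$. The
extensions, up to equivalences which are the identity over $R$, then form a torsor
under $J\otimes H^0(\fC(D))$.
\item[(b)] The morphisms \eqref{zigzag} induce maps
$\kappa:H^j(\fG(D))\to H^j(\fC(D))$, bijective for $j\leq0$ and injective for
$j=1$. Each obstruction class in (a) is the image of a unique class in
$J\otimes H^1(\fG(D))$. This space and this class do not depend on the
presentation $G$ of $\cP_G$.
\item[(c)] The space $H=H^\bullet(\fC(D))$ has a Maurer--Cartan structure with zero
linear part and a quasi-isomorphism $\phi:H\to\fC(D)$. For any such structure and
any such $\phi$, the map $\MC_H\to\Def_D$ is smooth, and is bijective over
$k[\epsilon]/(\epsilon^2)$. In particular it is a pro-representable hull when $H^0$
is finite dimensional.
\item[(d)] In characteristic zero, $\fC(D)[-1]$ and $\fG(D)[-1]$ are
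$L_\infty$-algebras. For each of them, the functor of Maurer--Cartan elements
modulo gauge equivalence is isomorphic to $\Def_D$.
\end{enumerate}
For every prime $\ell$ there are finite pasting diagrams over $\mathbb F_\ell$ whose
Maurer--Cartan structures $\fC(D)$ are quasi-isomorphic and whose functors $\Def_D$
are not isomorphic.
\end{theorem}

\begin{proof}
(a) Apply Propositions \ref{obstruction}, \ref{yetter} and \ref{solutions}. An
equivalence which is the identity over $R$ has the form $1-\lambda$ with
$\lambda\in J\otimes\fC^{-1}(D)$. By Lemma \ref{infinitesimal} it changes an
extension by $d\lambda$.

(b) The first two morphisms in \eqref{zigzag} are quasi-isomorphisms by
Propositions \ref{yetter} and \ref{free}. Proposition \ref{exact} and Lemma
\ref{presentation} then give the assertions about $\kappa$. A deformation $y$ is a
2-functor from $\cP_G$ to $R$-linear categories. The construction of $\rho_0$,
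carried out over $R$, turns it into a flat action of $N\cP_G$. Restricting to
$WN\cP_G$ gives an element $y^{\fG}\in\MC_{\fG(D)}(R)$, defined without reference to
$G$. Restricting instead to $\cH_G$ gives the image of $y$ in $V(\cH_G)$, by the
description of that image in the proof of Proposition \ref{solutions}. The two
composites
\[ W\cH_G\to\cH_G\to N\cP_G,\qquad W\cH_G\to WN\cP_G\to N\cP_G \]
are equal. Hence $y$ and $y^{\fG}$ have the same image in $V(W\cH_G)$, and
Proposition \ref{obstruction} gives $\ob(y)=\kappa\ob(y^{\fG})$.

(c) For existence, write $\fC(D)=H\oplus U\oplus dU$, with $H$ consisting of
cocycles and $d$ injective on $U$, and apply Lemma \ref{eliminate}. Bijectivity over
$k[\epsilon]/(\epsilon^2)$ follows from (a). For smoothness, let $R'\to R$ be a small
extension, let $y\in\MC_H(R)$, and let $y'$ be a deformation over $R'$ whose
reduction is equivalent to $\phi(y)$. We must find $\tilde y\in\MC_H(R')$ lifting
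$y$ with $\phi(\tilde y)$ equivalent to $y'$. Lifting the pair $(\Gamma,\theta)$ to
$R'$ and transporting, we may assume that $y'$ reduces to $\phi(y)$. Then
$\phi_1\ob(y)=0$, so $\ob(y)=0$ and $y$ has a lift $\tilde y\in\MC_H(R')$. The
difference $y'-\phi(\tilde y)$ is a cocycle with coefficients in $J$. After adding a
suitable element of $J\otimes H^0$ to $\tilde y$ it is a coboundary, and then $y'$ is
equivalent to $\phi(\tilde y)$ by (a).

(d) For $\fC(D)$ this is Proposition \ref{charzero}. For $\fG(D)$ we use the
standard invariance theorem \cite{M}, which in our grading reads as follows: in
characteristic zero, an $L_\infty$-morphism which is surjective on $H^{-1}$,
bijective on $H^0$ and injective on $H^1$ induces an isomorphism between the functors
of Maurer--Cartan elements modulo gauge equivalence. By the proof of (b), it applies
to each morphism in \eqref{zigzag}.

The last assertion is Example \ref{charp}.
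\end{proof}

A $k$-linear monoidal category $\cC$ gives a pasting diagram $D$ with one 0-cell, one
binary 1-cell, two 2-cells for the associator and its inverse, and 3-cells for the
two inverse laws and the pentagon. Its deformations vary the composition, the tensor
product of arrows and the associator together. They are again monoidal categories.
Indeed, a unit may be defined as an object $\mathbf1$ with an isomorphism
$\mathbf1\otimes\mathbf1\to\mathbf1$ such that tensoring with $\mathbf1$ on either
side is an equivalence \cite[Section 2.1]{EGNO}, and these conditions persist over
$R$ because $\fm$ is nilpotent. So Theorem \ref{main} applies to every $\cC$. When
$\cC$ is strict the intrinsic complex has a small model, although the deformations
need not be strict.

\begin{corollary}\label{monoidal}
Let $\cC$ be a strict $k$-linear monoidal category, with $n$-fold tensor product
functor $\otimes^n$. The graded space
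\[ \fM^j(\cC)=\prod_{n\geq1}C^{j+3-n}(\otimes^n,\otimes^n) \]
has a Maurer--Cartan structure joined to $\fG(D)$ by quasi-isomorphisms. Hence
$H^0(\fM(\cC))$ classifies the first order deformations of $\cC$, and
$H^1(\fM(\cC))$ carries a complete obstruction theory for all small extensions. In
characteristic zero the $L_\infty$-algebra $\fM(\cC)[-1]$ controls $\Def_D$.
\end{corollary}

\begin{proof}
Let $\Ass$ be the operad of semigroups, with only identity 2-cells. Since $\cC$ is
strict, $D$ factors through a 2-functor $\bar D$ on $\Ass$. By Mac Lane's coherence
theorem \cite{ML}, $\cP_G\to\Ass$ is an equivalence on hom-categories. So
$\fG(\bar D)\to\fG(D)$ is a quasi-isomorphism by Corollary \ref{invariance}. Let
$\cH\subset N\Ass$ be the span of the empty strings. The hom-categories of $\Ass$ are
discrete, so $K(\cH(\ba;c))=\Lambda$ and $\cH$ is $r$-exact for all $r$. Hence
$\fG(\bar D)\to V(W\cH)$ is a quasi-isomorphism too. As a graded space,
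\[ V(W\cH)=C^{\bullet+2}(\cC)\times\prod_{n\geq2}
   \Hom\bigl(L_n,C^{\bullet+1}(\otimes^n,\otimes^n)\bigr). \]
Here $L_n$ is spanned by the planar trees with $n$ leaves and at least two inputs at
each vertex, each inner edge having degree $-1$. Filter by $n$, counting the first
factor as $n=1$. As in the proof of Proposition \ref{free}, the differential is the
sum of the Hochschild coboundary, the dual of edge contraction in $L_n$, and terms
which raise $n$.

With edge contraction, $L_n$ is the augmented chain complex of the simplicial complex
of non-crossing diagonals of an $(n+1)$-gon, which is a sphere of dimension $n-3$
\cite{Lee}. Thus $L_n^*=H_n\oplus Y_n\oplus Y'_n$, where $H_n$ is a line in degree
$n-2$ and the differential maps $Y_n$ isomorphically onto $Y'_n$. Let $U$ and $U'$ be
the products over $n$ of the corresponding summands of $V(W\cH)$ for $Y_n$ and
$Y'_n$. Then $d_{U'U}$ is an isomorphism plus terms raising $n$, and so is bijective.
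Lemma \ref{eliminate} gives the structure on $\fM(\cC)$. The remaining assertions
follow from Theorem \ref{main} and the invariance theorem quoted in its proof.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{main} applies to any structure on $k$-linear categories given by
multilinear functors, natural transformations and equations between their pasting
composites. Braided monoidal categories, module categories, monads and adjunctions
are examples. No separate proof that obstructions are cocycles is needed in any of
these cases, since the identity $\delta Q=0$ takes the place of the tiled spheres of
\cite{SY}.

Some questions remain open. We have not compared $\fM(\cC)$ with the complex of Panero
and Shoikhet, and our results do not address their conjecture that the latter is an
$E_3$-algebra \cite{PS}. In positive characteristic, $\Def_D$ is the set of solutions
of $Q=0$ modulo the explicit transformations \eqref{transport}, and Example
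\ref{charp} shows that their orbits cannot be recovered from the quasi-isomorphism
type of $Q$. It would be interesting to find a finer algebraic structure on $\fG(D)$
from which they can.

\end{document}
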